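\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dfn}[1]{{\textbf{#1}}}

\begin{document}

\title{Exact Lagrangian fillability of 4-braid closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Legendrian link in the standard contact $\R^3$ whose smooth type has braid index at most four admits an orientable exact Lagrangian filling if and only if its Thurston-Bennequin number attains the slice-Bennequin bound. The filling can always be taken decomposable. It follows that the fillability conjecture of Hayden and Sabloff, proved by Hughes and Ma for 3-braid closures, holds for all 4-braid closures, and that every max-tb representative of a fillable 4-braid closure is fillable. Along the way, we characterize the quasipositive 4-braids of Garside infimum at least $-2$.
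\end{abstract}

\maketitle

\section{Introduction}

A basic problem in low-dimensional contact topology is to decide which Legendrian links in the standard contact $\R^3$ bound exact Lagrangian surfaces \cite{Cha10,BST15,EHK16}. An oriented smooth link is \dfn{orientably fillable} if one of its Legendrian representatives has an orientable exact Lagrangian filling. Such a link is quasipositive, and the HOMFLY bound on its maximum Thurston-Bennequin number $\overline{\tb}$ is sharp \cite{BO01,HS15}. Hayden and Sabloff conjectured that these two conditions are also sufficient \cite[Conjecture 1.3]{HS15}. They showed that positive links are fillable, and further families were treated in \cite{Tag19,LS19,CGGLSS}.

Hughes and Ma \cite{HM25} proved the conjecture for braid index three. They showed that the closure of a $3$-braid $\beta_+\Delta^m$, with $\beta_+$ positive and $m$ maximal in the conjugacy class, is orientably fillable exactly when it is quasipositive and $m\geq -2$. Their argument rests on Orevkov's description of quasipositive $3$-braids \cite{Ore04}, and they identify the lack of such a description on more strands as the obstacle to going further. On four strands, Orevkov \cite{Ore15} has treated braids of algebraic length three.

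In this paper, we settle the orientable fillability problem for braid index four, and we do so for individual Legendrian links as well as for smooth types. For an oriented link $K$, let $\chi_4(K)$ be the largest Euler characteristic of a smooth oriented surface in $B^4$ that has boundary $K$ and no closed components. Every Legendrian link satisfies $\tb(\La)\leq-\chi_4(\La)$ \cite{Rud93}, and Chantraine \cite{Cha10} showed that an orientable filling forces equality. We prove the converse.

\begin{theorem}\label{thm:main}
Let $\La$ be an oriented Legendrian link whose smooth type has braid index at most $4$. The following are equivalent:
\begin{enumerate}
\item $\La$ has an orientable exact Lagrangian filling;
\item $\La$ has a decomposable orientable exact Lagrangian filling;
\item $\tb(\La)=-\chi_4(\La)$.
\end{enumerate}
\end{theorem}

For instance, a Legendrian knot of braid index at most four bounds a Lagrangian disk if and only if it is smoothly slice and has $\tb=-1$.

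To state the result for smooth links, let $\Delta\in\Br_4$ be the half twist, and set $\delta=\sigma_1\sigma_2\sigma_3$ and $\sigma_0=\delta\sigma_3\delta^{-1}$. Call a positive word in $\sigma_0,\sigma_1,\sigma_2,\sigma_3$ \dfn{admissible} if none of its cyclic rotations contains $\sigma_3,\sigma_2,\sigma_1,\sigma_0$ as a subsequence. In particular, every positive word in $\sigma_1,\sigma_2,\sigma_3$ is admissible.

\begin{corollary}\label{cor:smooth}
For an oriented link $K$ of braid index at most $4$, the following are equivalent:
\begin{enumerate}
\item $K$ is orientably fillable;
\item $K$ is quasipositive and the HOMFLY bound on $\overline{\tb}(K)$ is sharp;
\item $\overline{\tb}(K)=-\chi_4(K)$;
\item $K$ is the closure of a quasipositive $4$-braid $W\Delta^{-2}$ with $W$ admissible.
\end{enumerate}
When they hold, every max-tb representative of $K$ is orientably fillable.
\end{corollary}

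The equivalence of (1) and (2) is the Hayden-Sabloff conjecture for these links, and (4) takes the place of the condition $m\geq-2$. Even on three strands, condition (3) and the last assertion go beyond \cite{HM25}, where a filling is built for one representative.

We do not need a description of all quasipositive $4$-braids. Using a theorem of Dynnikov and Prasolov \cite{DP13}, we show that every Legendrian link satisfying Theorem~\ref{thm:main}(3) is encoded by an admissible word. For these words we prove a criterion in the spirit of Orevkov's.

\begin{theorem}\label{thm:words}
For an admissible word $W$, the following are equivalent:
\begin{enumerate}
\item the braid $W\Delta^{-2}$ is quasipositive;
\item the slice-Bennequin inequality is an equality for $W\Delta^{-2}$;
\item $W$ can be turned into a word for $\Delta^2$ by cyclic rotations, Artin relations, and replacements $\sigma_i^2\mapsto\sigma_i$.
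\end{enumerate}
\end{theorem}

Condition (3) is a finite check, so this decides quasipositivity for all $4$-braids of Garside infimum at least $-2$. The moves in (3) are realized by Legendrian isotopies and Lagrangian saddles. When they fail, the obstruction comes from the extreme $a$-degree of HOMFLY homology. The HOMFLY polynomial bound alone would not suffice, since it is sharp for every link that has a Legendrian representative made of $\tb=-1$ unknots.

\begin{remark}
Our normal form (Proposition~\ref{prop:normal}) holds for any number of strands, but the classification of words uses four strands in an essential way. We make no claim about braid index five or more, or about non-orientable fillings.
\end{remark}

Section~\ref{sec:background} collects background on braids, fillings and HOMFLY homology. Section~\ref{sec:fronts} constructs the normal form, Section~\ref{sec:obstruct} develops the obstruction, and Section~\ref{sec:fill} proves the results above.

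\section{Background}\label{sec:background}

\subsection{Quasipositive $4$-braids}

We write $|\beta|$ for the signed word length of $\beta\in\Br_n$ and $\hat\beta$ for its closure. The slice-Bennequin inequality \cite{Rud93} states that $|\beta|-n\leq-\chi_4(\hat\beta)$. We call $\beta$ \dfn{sharp} if equality holds. Quasipositive braids are sharp, and a negative stabilization is never sharp. Multiplying a sharp braid by a conjugate of a generator gives a sharp braid, since it attaches one band to a slice surface.

In $\Br_4$ we have $\delta\sigma_i\delta^{-1}=\sigma_{i+1}$ with indices in $\Z/4$. Thus $\sigma_i$ commutes with $\sigma_{i+2}$, the \dfn{adjacent} generators $\sigma_i,\sigma_{i+1}$ satisfy the braid relation, and $\delta=\sigma_i\sigma_{i+1}\sigma_{i+2}$ for all $i$.

From now on we abbreviate $\sigma_i$ to the digit $i$, so that $11\,2\,3^b$ means $\sigma_1^2\sigma_2\sigma_3^b$. All words are positive. A star denotes an arbitrary exponent, chosen independently at each occurrence. A \dfn{subword} need not consist of consecutive letters. \emph{The symbols $u,u',u_1,\dots$ always denote words in $1,2$, and $v,v',v_1,\dots$ denote words in $2,3$.} For adjacent letters $i,k$ we have
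\begin{equation}\label{eq:ids}
i\,k\,i^c=k^c\,i\,k,\qquad i^c\,k\,i=k\,i\,k^c,\qquad 3\,0^c\,1=1\,2^c\,3 .
\end{equation}
The last identity follows from $301=123$.

We write $W\sim W'$ if the two words are related by commutations, braid relations and cyclic rotations. A \dfn{pinch} is a replacement $ii\mapsto i$, and a \dfn{cube move} is the special pinch $iii\mapsto ii$. We write $W\to W'$ if $W'$ is obtained from $W$ by equivalences and pinches; for a factor of a longer word, rotations are of course not allowed. A word is \dfn{reducible} if $W\to W'$ with $W'=\Delta^2$ in $\Br_4$. It is \dfn{sharp} if the braid $W\Delta^{-2}$ is sharp. Thus a word with a sharp subword is sharp.

Both properties are invariant under $\sim$ and under the \dfn{shift} $i\mapsto i+1$. For words in $1,2,3$, they are also invariant under reversal and under the \dfn{flip} $1\leftrightarrow3$.

The next lemma is the Demazure product construction that underlies the fillings of \cite{CZ22,CGGLSS}.

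\begin{lemma}\label{lem:demazure}
A word in $1,2$ with a subword $121$ or $212$ reduces to $121$. If $W\sim W'W''$ are words in $1,2,3$, and each of $W',W''$ has a subword that is a reduced word for the longest element of $S_4$, then $W$ is reducible.
\end{lemma}

\begin{proof}
A word that is not reduced in the symmetric group can be changed by Artin relations so as to contain a square. Hence every word reduces to a reduced word for its Demazure product, which is the Bruhat maximum of its subwords.
\end{proof}

The reduced words we use are $213213$ and $212321$, up to commutation and reversal.

For adjacent letters $i,k$, the full twist on the three strands involved is
\[
D_{ik}=D_{ki}=kiik\,ii=ikki\,kk=kk\,i\,kk\,i .
\]
It commutes with $i$ and $k$, and $kiik$ commutes with $i$. Since $D_{ik}$ can be written to end in either $ii$ or $kk$,
\begin{equation}\label{eq:absorb}
D_{ik}\,x\to D_{ik}\quad\text{using only cube moves, for every word $x$ in $i,k$.}
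\end{equation}

\begin{lemma}\label{lem:three}
Let $i,k$ be adjacent. Every word $x$ in $i,k$ is equal to $i^p\,\bar x\,i^{p'}$, where the \dfn{core} $\bar x$ is one of the following:
\begin{enumerate}
\item[(a)] \dfn{trivial}: $\bar x=k^c$ with $c\geq0$;
\item[(b)] \dfn{short}: $\bar x=k^c\,i^a\,k^{c'}$ with $a\geq2$ and $c,c'\geq1$;
\item[(c)] \dfn{long}: $\bar x=k^c\,i^a\,k^{c'}\,i^{a'}\,k\cdots$ with $a,c',a'\geq2$.
\end{enumerate}
Set $j(\bar x)=2$ if $\bar x$ is long, $j(\bar x)=1$ if it is short with $c,c'\geq2$, and $j(\bar x)=0$ if it is short otherwise. Then a nontrivial core satisfies $\bar x\to kiik\,i^{j(\bar x)}$.
\end{lemma}

\begin{proof}
Remove as many factors $i$ as possible from the left and then from the right. What remains contains no factor $iki$ or $kik$, since such a factor could be moved to the front. So all of its inner exponents are at least $2$, which gives the three cases. For short cores, use $kk\,i\,kk=kiik\,i$. A long core pinches to a word beginning with $kiik\,ii$, and \eqref{eq:absorb} applies.
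\end{proof}

We call $p,p'$ the \dfn{outer exponents} of $x$ with respect to $i$.

\begin{lemma}\label{lem:twists}
Each of the following words is equal to $\Delta^2$:
\[
\begin{array}{lll}
\textup{(E1)}\ \ D_{12}\,32\,11\,23,\quad &\textup{(E2)}\ \ 3\,2112\,3\,2112\,11,\quad &\textup{(E3)}\ \ (22\,1\,22\,3)^2,\\[2pt]
\textup{(E4)}\ \ (1132)^3, &\textup{(E5)}\ \ 1221\,22\,3223\,00, &\textup{(E6)}\ \ (0\,11\,2\,33)^2 .
\end{array}
\]
\end{lemma}

\begin{proof}
Since $\Delta^2$ is central, we may rotate freely. The word (E1) is standard and (E2) is a rotation of it. The identity $22\,1\,22=2112\,1$ turns (E3) into (E2). Replacing one factor $3\,2\,11\,3$ by $232\,11$ turns (E4) into (E2). Finally, by \eqref{eq:ids}, (E5) becomes (E3) and (E6) becomes $\delta^4$.
\end{proof}

\subsection{Exact Lagrangian fillability}

All links are oriented, and an orientable filling is required to induce the given orientation. For a Legendrian link, the slice-Bennequin inequality reads
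\begin{equation}\label{eq:SB}
\tb(\La)+|\rot(\La)|\leq-\chi_4(\La).
\end{equation}
An orientable exact Lagrangian filling $L$ satisfies $\tb(\La)=-\chi(L)$ \cite{Cha10}, so it forces $\tb(\La)=-\chi_4(\La)$.

A cobordism is \dfn{decomposable} if it is built from Legendrian isotopies, disks bounding split $\tb=-1$ unknots, and saddles \cite{EHK16}. Suppose that two parallel strands of a front cross twice in succession. There is a local decomposable orientable cobordism to this front from the front in which they cross once. This is the \dfn{pinching cobordism}; see \cite[Section 2.4]{HM25}. We will work in $S^3$. This makes no difference, since a generic sequence of such moves misses a point.

\subsection{HOMFLY homology}\label{ssec:homfly}

We use Khovanov's description \cite{Kho07} of reduced HOMFLY homology \cite{KR08}. Let $R=\C[x_1-x_2,\dots,x_{n-1}-x_n]$, with linear forms in degree $1$, and let $B_i=R\otimes_{R^{s_i}}R$. To $\sigma_i$ we assign the complex $F_i=[B_i\to R]$, with $R$ in homological degree $0$ and $B_i$ in degree $1$. This is the mirror of the convention in \cite{Kho07}. Tensor products of the $F_i$ and their inverses give the Rouquier complex $F(\beta)$ of a braid. Let $T_{h,p}(\beta)$ be the homology of $\Hom_{R\text{-}R}(R,F(\beta))$ in homological degree $h$ and polynomial degree $p$. This is the part of HOMFLY homology in Hochschild cohomological degree zero. We need the following facts.

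\begin{enumerate}
\item[(H1)] $T(\beta)$ depends only on the conjugacy class of $\beta$, and it vanishes if $\beta$ is a negative stabilization. For the trivial braid it is $R$, in degree $h=0$. See \cite{Kho07} and \cite[Section 6]{GH22}.
\item[(H2)] For $k\geq0$, there is a homotopy equivalence
\[
F_i^{\otimes k}\simeq\bigl[B_i\{k-1\}\to\cdots\to B_i\{1\}\to B_i\to R\bigr],
\]
where $\{\cdot\}$ raises the polynomial degree. The model for $F_i^{\otimes k}$ is a subcomplex of the model for $F_i^{\otimes(k+1)}$. Compare the two-strand computation in \cite{Kho07}.
\item[(H3)] Suppose that $\hat\beta$ is a knot, and let $m=|\beta|-n+1$. Grade reduced HOMFLY homology as in \cite{Lew14}, so that the positive trefoil has Poincar\'e polynomial $a^{-2}q^2+t^2a^{-2}q^{-2}+t^3a^{-4}$. Then the homology of $\hat\beta$ is finite-dimensional, its $a$-degrees are at most $-m$, and its part of degree $a^{-m}q^{m-2p}t^h$ is $T_{h,p}(\beta)$. See \cite{Kho07,Ras15}.
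\item[(H4)] For $N\geq2$, the $\mathfrak{sl}_N$ concordance invariant $s_N$ is a slice-torus invariant. Hence $m\leq s_N(\hat\beta)\leq 2g_4(\hat\beta)$ \cite{Liv04,Lew14}. Moreover, the reduced HOMFLY homology of a knot $K$ has a generator of degree $a^{A}q^{Q}t^0$ with $Q+NA\geq(1-N)s_N(K)$ \cite[Theorem 3]{Lew14}.
\end{enumerate}

\section{Max-tb Representatives of $4$-Braid Closures}\label{sec:fronts}

\subsection{Monotone fronts}

Write points of $S^3\subset\C^2$ as $(r_1e^{-2\pi\sqrt{-1}x},r_2e^{2\pi\sqrt{-1}y})$, with $(x,y)\in T^2=\R^2/\Z^2$. The standard contact structure and its mirror image are
\[
\xi_\pm=\ker(r_2^2\,dy\mp r_1^2\,dx).
\]
A \dfn{monotone front} is a generic collection of closed curves in $T^2$ with slope in $(0,\infty)$, oriented so that $x$ increases. It lifts to a $\xi_+$-Legendrian link by setting $r_1^2/r_2^2=dy/dx$. These are the positive torus fronts of Dynnikov \cite{Dyn19}. The front has \dfn{class} $(n,n')$ if it meets each vertical circle $n$ times and each horizontal circle $n'$ times.

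The lift $\La$ of such a front is a closed $n$-braid $\beta$ with axis $\{r_1=0\}$. Project the $n$ points of a fiber disk radially to a circle. Each crossing is then a positive half twist of two neighboring points. Apart from the crossings, the points turn through $n'$ steps, where $n$ steps make a negative full twist. So if there are $\ell$ crossings, then $|\beta|=\ell-n'(n-1)$.

Increasing $r_1/r_2$ while fixing the front gives one transverse push-off of $\La$, and its self-linking number is $|\beta|-n=\ell-nn'+(n'-n)$. Decreasing $r_1/r_2$ gives the other push-off, with the roles of $n$ and $n'$ exchanged. Therefore
\begin{equation}\label{eq:tb}
\tb(\La)=\ell-nn',\qquad |\rot(\La)|=|n-n'|.
\end{equation}

\begin{proposition}\label{prop:normal}
Let $\La$ be a Legendrian link with $\tb(\La)=-\chi_4(\La)$ whose smooth type is the closure of an $n$-braid. Then $\La$ is Legendrian isotopic to the lift of a monotone front of class $(n,n)$.
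\end{proposition}

The proof adapts the strand count by which Dynnikov and Prasolov proved Jones' conjecture. Recall that a rectangular diagram determines a link in $S^3$ made of arcs on which $x$ and $y$ are constant, with corners on the circles $\{r_1=0\}$ and $\{r_2=0\}$. This link is piecewise Legendrian for both $\xi_+$ and $\xi_-$ \cite{DP17}. We use the following result \cite[Theorem 7]{DP13}: \emph{given a $\xi_+$-Legendrian link and a $\xi_-$-Legendrian link of the same oriented smooth type, there is a single rectangular diagram that represents both.}

\begin{proof}
Set $\tau=\tb(\La)$, and let $\gamma$ be an $n$-braid with the same smooth closure. Placed near $\{r_2=0\}$, it is positively transverse to $\xi_-$ with self-linking number $-|\gamma|-n$. The slice-Bennequin inequality gives $|\gamma|-n\leq\tau$, and both sides have the parity of the number of components. So $-|\gamma|-n$ exceeds $-\tau-2n$ by a nonnegative even integer. After stabilizing and taking a Legendrian approximation, we obtain a $\xi_-$-Legendrian link $\La_-$ of the same smooth type whose positive push-off has self-linking number $-\tau-2n$.

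Choose a rectangular diagram representing both $\La$ and $\La_-$. Each corner can be rounded by passing around its circle on either side. The choice does not affect the Legendrian type, since the two roundings project to isotopic embedded arcs in a disk normal to the circle.

First round the corners for $\xi_+$ so that $x$ and $y$ increase. This gives a monotone front for $\La$. By \eqref{eq:SB} we have $\rot(\La)=0$, so by \eqref{eq:tb} its class is $(k,k)$ for some $k$, and its braid $\beta$ satisfies $|\beta|-k=\tau$. Next round the corners for $\xi_-$ so that $x$ increases and $y$ decreases. This gives $\La_-$. The second choice differs from the first only in the side on which the strands pass $\{r_2=0\}$, so it defines the same closed braid $\beta$. Increasing $r_1/r_2$ gives the positive push-off of $\La_-$, and hence $-|\beta|-k=-\tau-2n$. Adding the two equations yields $k=n$.
\end{proof}

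\subsection{The word of a front}

Consider a monotone front of class $(4,4)$. Its preimage in $\R^2$ is the union of the graphs of strictly increasing continuous functions $\cdots\leq g_0\leq g_1\leq\cdots$, with
\[
g_{i+4}(x)=g_i(x)+1=g_i(x+1).
\]
Recording the letter $i\bmod4$ at each crossing where $g_i=g_{i+1}$ gives a cyclic word $W$. Renumbering the $g_i$ shifts $W$.

The braid of the front is $W\Delta^{-2}$. The only point to check is that the half twists along the four sides of a square are labeled as in the introduction. To see this, let one point make a full turn close to the center while the other three stay fixed. This braid is trivial. It is also a product $\sigma_i\sigma_{i+1}\sigma_{i+2}$ followed by a turn through one step, so this product is independent of $i$, as required.

The word $W$ is admissible. Otherwise there would be crossings $3,2,1,0$ at times $t_3<t_2<t_1<t_0<t_3+1$, and we would have
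\[
g_4(t_3)=g_3(t_3)<g_2(t_2)<g_1(t_1)<g_0(t_0)<g_0(t_3+1)=g_4(t_3).
\]

\begin{lemma}\label{lem:moves}
The lift of a monotone front of class $(4,4)$ depends, up to Legendrian isotopy, only on its cyclic word $W$; denote it by $\La(W)$. If $W\to W'$, then $W'$ is also the word of such a front, and there is a decomposable orientable cobordism from $\La(W')$ to $\La(W)$. If $W\sim W'$, the two links are Legendrian isotopic.
\end{lemma}

\begin{proof}
Given two fronts with the same word, reparametrize $x$ so that corresponding crossings have the same $x$-coordinate. Linear interpolation between corresponding strands then preserves monotonicity and creates no tangency. This proves the first claim.

Now suppose that over an interval $[a,b]$, two or three consecutive strands meet no other strands and carry the word $i$, $ii$ or $iki$. There is a path along these strands from the top one at $a$ to the bottom one at $b$. It is the graph of an increasing function, which we smooth to a function $f$. Redraw the strands as follows. Just after $a$, they climb steeply and without crossing into a thin neighborhood of the graph of $f$. They then run $C^1$-close to this graph, carrying the same word. Just before $b$, they climb steeply to their old endpoints. The new front is monotone and has the same word.

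In the coordinates $(x,y-f(x))$, any local front move can be rescaled vertically to fit in the thin neighborhood with positive slopes. So we may slide a crossing to any position in the interval, perform a Reidemeister III move, or apply the pinching cobordism. These realize commutations, braid relations and pinches.
\end{proof}

\begin{lemma}\label{lem:admissible}
Up to commutations, rotations and shifts, an admissible word has one of the following forms:
\begin{enumerate}
\item[(I)] a word in $1,2,3$;
\item[(II)] $u\,v\,0^b$ with $b\geq1$;
\item[(III)] $0^{e_1}1^{e_2}2^{e_3}3^{e_4}\,0^{e_5}1^{e_6}2^{e_7}3^{e_8}$ with all $e_i\geq1$.
\end{enumerate}
Each of these is the word of a monotone front of class $(4,4)$.
\end{lemma}

\begin{proof}
Commutations and shifts preserve admissibility. We may assume that all four letters occur. Call a letter \emph{gathered} if its occurrences can be made cyclically consecutive by commutations.

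Suppose that some letter is gathered, say $0$. Then $W\sim w\,0^b$, where $w$ has no subword $321$. Cut $w$ just before the first $2$ that follows its first $3$, or at its end if there is no such $2$. No $1$ occurs after the cut. Only $1$'s and $3$'s occur between the first $3$ and the cut, and commuting them gives form (II).

Suppose that no letter is gathered. The odd letters divide the circle into \emph{gaps}, and they form maximal \emph{runs} of $1$'s and of $3$'s. The $0$'s occupy at least two gaps, and so do the $2$'s. For a $0$ and a $2$ in different gaps, admissibility says:
\begin{quote}
$(*)$ the odd letters from the $0$ to the $2$ are all $1$'s, or the odd letters from the $2$ to the $0$ are all $3$'s.
\end{quote}
If a $0$ lay in a gap from a $1$ to a $3$, then $(*)$ would put all the $2$'s in that gap. So this does not happen.

If a $0$ lay inside a run of $1$'s, then every $2$ would lie inside that run or just after it, so some $2$ would lie inside it. If a $2$ lay inside a run of $1$'s, then every $0$ would lie inside that run or just before it, so some $0$ would lie inside it. In either case all even letters would be inside or next to this run, and $3$ would be gathered. So no even letter lies inside a run of $1$'s.

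Shifting by $2$ gives the corresponding statements with $0\leftrightarrow2$ and $1\leftrightarrow3$. Thus the $0$'s lie in gaps from a $3$ to a $1$, and the $2$'s lie in gaps from a $1$ to a $3$. By $(*)$, each gap containing a $0$ is separated from each gap containing a $2$ by a single run. As there are at least two gaps of each kind, there are exactly four runs. This is form (III).

To draw the fronts, write $g_i=x+\eta_i$, where $\eta_i$ is $1$-periodic with slopes greater than $-1$. For (I), take $\eta_1,\dots,\eta_4$ to be $C^1$-small. For (II), start with $\eta_2=\eta_3=0$. Let $\eta_1$ and $\eta_4$ be piecewise linear with two breaks each, at
\[
\eta_1(0)=0,\quad \eta_1(\tfrac23)=-\tfrac12,\qquad \eta_4(\tfrac13)=0,\quad \eta_4(\tfrac23)=\tfrac12 .
\]
Then separate the strands slightly and insert $u$, $v$ and $0^b$ near $x=0,\frac13,\frac23$. For (III), let $\eta_i$ have period $\frac12$, rise linearly from $\frac{i-1}4$ at $x=\frac{i-1}8$ to $\frac i4$ at $x=\frac i8$, and then fall back linearly. Insert the eight syllables at the eight points of contact.
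\end{proof}

\section{Obstructing Quasipositivity}\label{sec:obstruct}

For a word $W$, set $H(W)=T(W\Delta^{-2})$. Call $W$ \dfn{tame} if $H_{h,p}(W)=0$ whenever $h>2p$. For a tame word, define
\[
\mu(W)=6+\max\{p: H_{2p,p}(W)\neq0\}\in\Z\cup\{-\infty\}.
\]
This depends only on the conjugacy class of $W$ in $\Br_4$. The recursion below is modeled on the Deodhar decomposition of braid varieties, whose cohomology is related to $H(W)$ by \cite{GHMN19,Tri21}. We will not need that relation.

\subsection{Bounds on $\mu$}

\begin{proposition}\label{prop:sharp}
If $W$ is tame and sharp and the permutation of $W$ is a $4$-cycle, then $\mu(W)\geq6$.
\end{proposition}

\begin{proof}
The closure $K$ of $\beta=W\Delta^{-2}$ is a knot with $2g_4(K)=m$, where $m=|\beta|-3$. By (H4), $s_N(K)=m$ for every $N$. Since the homology is finite-dimensional, a single generator $a^Aq^Qt^0$ satisfies $Q+NA\geq m-Nm$ for infinitely many $N$. By (H3) we have $A\leq-m$, so $A=-m$ and $Q\geq m$. Hence $H_{0,p}(W)\neq0$ for some $p\leq0$, and tameness forces $p=0$.
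\end{proof}

\begin{lemma}\label{lem:skein}
Let $i$ be a letter. If $W$ and $W\,i$ are tame, then $W\,i^k$ is tame for all $k\geq0$, and
\begin{align}
\mu(W\,ii)&\leq\max\{\mu(W\,i),\,\mu(W)+1\},\label{eq:square}\\
\mu(W\,i^{k+1})&\leq\mu(W\,i^k)\qquad(k\geq2).\label{eq:cube}
\end{align}
Moreover, for any $W$ with $H(W\,i)=0$, we have $H_{h,p}(W\,ii)\cong H_{h-2,p-1}(W)$.
\end{lemma}

\begin{proof}
After conjugating, we may assume that $i\neq0$. Let $G$ be the homology of $\Hom_{R\text{-}R}(R,F(W\Delta^{-2})\otimes B_i)$. The short exact sequences of complexes in (H2) split termwise. So for $k\geq0$ we get long exact sequences
\[
\cdots\to H_{h,p}(W\,i^k)\to H_{h,p}(W\,i^{k+1})\to G_{h-k-1,\,p-k}\to H_{h-1,p}(W\,i^k)\to\cdots.
\]
For $k=0$, tameness of $W\,i$ shows that $G_{h,p}$ injects into $H_{h,p}(W)$ whenever $h\geq2p$. Thus $G_{h,p}=0$ for $h>2p$, and the third term above vanishes unless $h\leq 2p-k+1$. Tameness of $W\,i^k$ now follows by induction on $k$.

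Take $h=2p$. The third term vanishes for $k\geq2$, and for $k=1$ it injects into $H_{2p-2,p-1}(W)$. This gives both inequalities. The last statement follows from the sequences for $k=0$ and $k=1$.
\end{proof}

\begin{lemma}\label{lem:vanish}
Suppose that $W$ is conjugate to $\gamma\,\sigma_3$ with $\gamma\in\Br_3$. Then $W$ is not sharp and $H(W)=0$. This applies to every word $u\,v\,0$, and to every word in $1,2,3$ whose largest letter occurs exactly once.
\end{lemma}

\begin{proof}
By (E1), we have $\sigma_3\Delta^{-2}=(2112)^{-1}\sigma_3^{-1}D_{12}^{-1}$. So $W\Delta^{-2}$ is conjugate to a negative stabilization, and (H1) applies. A word whose largest letter occurs once can be shifted to make that letter $3$. Finally,
\[
u\,v\,0=u\,(v\sigma_3^{-1})\,\delta\,\sigma_1^{-1}=u\,\delta\,\bigl(\delta^{-1}v\sigma_3^{-1}\delta\bigr)\,\sigma_1^{-1},
\]
and the last bracketed factor lies in $\Br_3$.
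\end{proof}

\begin{lemma}\label{lem:length}
Every word $W$ in $1,2,3$ is tame. If its permutation has $c(W)$ cycles, then
\begin{equation}\label{eq:length}
\mu(W)\leq\tfrac12\bigl(|W|+c(W)-4\bigr).
\end{equation}
For $b\geq2$, the word $u\,v\,0^b$ is tame and $\mu(u\,v\,0^b)\leq\mu(u\,v)+1$.
\end{lemma}

\begin{proof}
We first treat the empty word. Starting from $\Delta^2$, delete six squares in turn:
\[
11\,2112\,321123,\quad 11\,2112\,3223,\quad 11\,2112\,33,\quad 11\,2112,\quad 11\,22,\quad 11,\quad\emptyset .
\]
At each step, replacing the square by a single letter instead gives a word to which Lemma~\ref{lem:vanish} applies; use $32123=12321$, $323=232$ and $212=121$. By Lemma~\ref{lem:skein}, $H_{h,p}(\emptyset)\cong H_{h+12,p+6}(\Delta^2)$. Since $H(\Delta^2)=R$, the empty word is tame with $\mu=0$.

Now induct on $|W|$. A nonempty word that is reduced in $S_4$ is equal to one whose largest letter occurs once, so it has $H=0$. Any other nonempty word is equivalent to some $W'\,ii$. It is then tame, and \eqref{eq:length} follows from \eqref{eq:square}, since $c(W')=c(W)$ and $c(W'\,i)\leq c(W)+1$. The last statement follows from Lemma~\ref{lem:skein} and $H(u\,v\,0)=0$.
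\end{proof}

\subsection{Families that are never sharp}

To prove that a word is not sharp, we first insert letters to obtain a word whose permutation is a $4$-cycle. We then show that this larger word has $\mu\leq5$, using that cube moves cannot decrease $\mu$ by \eqref{eq:cube}. One insertion will be used repeatedly. For adjacent letters $i,k$ and $c\geq1$,
\begin{equation}\label{eq:insert}
i^a\,k^c\,i^{a'}\quad\text{is a subword of}\quad i^a\,k\,i\,k^{c-1}\,i^{a'}=i^{a+c-1}\,k\,i^{a'+1}.
\end{equation}

\begin{proposition}\label{prop:families}
No word of any of the following forms is sharp:
\[
\begin{array}{ll}
\textup{(N0)}\ \ u\,v, &\textup{(N1)}\ \ 1^*\,2\,3^*\,2^*\,1^*\,2^*\,3^*\,2^*,\\[2pt]
\textup{(N2)}\ \ 1^*\,2\,3^*\,2\,1^*\,2^*\,1\,3^*\,2^*,\qquad &\textup{(N3)}\ \ 1^*\,3\,2^*\,1^*\,3\,2^*\,1\,3^*\,2^*.
\end{array}
\]
\end{proposition}

\begin{proof}
We may raise the starred exponents, so we take them to be at least $2$ and choose their parities freely.

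(N0). Enlarge the word to $D_{12}\,u\,u'\,D_{23}\,v\,v'$, with $u'$ and $v'$ chosen so that the permutation is a $4$-cycle. By \eqref{eq:absorb}, cube moves give $D_{12}D_{23}=1221\,2222\,3223$, and then $1221\,22\,3223$. This has length $10$, so $\mu\leq5$ by \eqref{eq:length}.

(N1). Applying \eqref{eq:insert} twice, enlarge the word to $1^*\,2\,3^*\,2^*\,1\,2^*\,3\,2^*$, with all starred exponents even. The permutation is a $4$-cycle. Cube moves give a word of length $13$ with the same permutation, so $\mu\leq5$.

(N2). Take the last two starred exponents odd and the others even, so that the permutation is a $4$-cycle. Cube moves give $W_{2,2}$, where
\[
W_{b,b'}=11\,2\,3^b\,2\,11\,22\,1\,3^{b'}\,22 .
\]
Lemma~\ref{lem:vanish} gives $\mu(W_{1,0})=\mu(W_{0,1})=-\infty$. The word $W_{1,1}$ has length $13$ and its permutation is a $4$-cycle, so $\mu(W_{1,1})\leq5$. Also $W_{0,0}=11\,22\,1\,D_{12}$, so $\mu(W_{0,0})\leq\mu(D_{12})\leq3$. Now \eqref{eq:square} gives $\mu(W_{1,2})\leq5$ and $\mu(W_{0,2})\leq4$, and hence $\mu(W_{2,2})\leq5$.

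(N3). By \eqref{eq:insert}, the initial factor $1^*\,3\,2^*\,1^*\,3=3\,1^*\,2^*\,1^*\,3$ enlarges to $3\,1^*\,2\,1^*\,3=1^*\,2\,3\,2\,1^*$. The result has form (N2).
\end{proof}

\section{Orientable Fillability of $4$-Braid Closures}\label{sec:fill}

We now show that every admissible word is reducible or not sharp. Call a word \dfn{settled} if it has one of these two properties.

\subsection{Words in $1,2,3$}

\begin{lemma}\label{lem:two}
Every word $W=3^b\,u\,3^{b'}\,u'$ is settled, and so is its flip.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:three} to $u$ and $u'$ with $i=1$. If $b$ or $b'$ is zero, or if one core is trivial, then $W$ is equivalent to a word of form (N0). Otherwise, let $p$ be the sum of the four outer exponents, and let $j=j(\bar u)+j(\bar u')$. Since $1$ commutes with $3$ and with $2112$, we have $W\to3\,2112\,3\,2112\,1^{p+j}$. If $p+j\geq2$, then $W$ reduces to (E2).

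Suppose that $p+j\leq1$. Then both cores are short, and we may write
\[
W\sim 1^p\,3^b\;2^c\,1^a\,2^{c'}\;3^{b'}\;2^d\,1^{a'}\,2^{d'}.
\]
If $p=0$, one of $c,c',d,d'$ equals $1$. Then $W$ has form (N1), up to rotation, reversal and flip.

If $p=1$, then $\min(c,c')=\min(d,d')=1$. When $c=1$, the identity $1\,2\,1^a=2^a\,1\,2$ removes the initial $1$ and again gives form (N1), up to the same symmetries. The case $d'=1$ is symmetric. In the remaining case $c'=d=1$, and $W$ is equivalent to a word of form (N2).
\end{proof}

A \dfn{block} is a word $1^a3^b$ with $a,b\geq1$. It is \dfn{large} if $a,b\geq2$.

\begin{lemma}\label{lem:blocks}
Let $M_1,M_2,M_3$ be blocks and let $a,b,c_1,c_2,c_3\geq1$. The following words are settled:
\begin{enumerate}
\item[(a)] $M_1\,2^{c_1}\,M_2\,2^{c_2}\,M_3\,2^{c_3}$;
\item[(b)] $1^a\,2\,3^b\,2^{c_1}\,M_2\,2^{c_2}\,M_3\,2^{c_3}$, provided that $c_1\geq2$ or $c_3\geq2$.
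\end{enumerate}
\end{lemma}

\begin{proof}
Both words have three syllables in the letter $1$ and three in the letter $3$. Suppose that two blocks are separated by a single $2$ and one of their four exponents equals $1$. By \eqref{eq:ids} we can remove one of these syllables, as in
\[
3^d\,1\,2\,1^e\,3^{d'}=3^d\,2^e\,1\,2\,3^{d'},
\]
and then Lemma~\ref{lem:two} applies. So we may assume that two blocks separated by a single $2$ are both large.

A word of form (a) is reducible in each of the following two situations.
\begin{enumerate}
\item[(i)] All three exponents of $1$, or all three exponents of $3$, are at least $2$. The word then pinches to (E4) or its flip.
\item[(ii)] $M_1$ is large and $c_2\geq2$. Cutting inside $M_1$ and inside $2^{c_2}$ gives pieces containing $13\,2\,13\,2$ and $2\,13\,2\,13$, so Lemma~\ref{lem:demazure} applies.
\end{enumerate}

(a). Suppose that some block is large, say $M_1$. Either (ii) holds, or $c_2=1$ and all blocks are large, so that (i) holds. Now suppose that no block is large and (i) fails. Then we can choose an exponent equal to $1$ in each block so that both odd letters are chosen. Up to rotation and flip, the word has form (N3).

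(b). By reversal and flip, we may assume that $c_1\geq2$. If $a=1$ or $b=1$, then \eqref{eq:ids} turns the word into one of form (a). If $a,b\geq2$, pinch $3^b$ to $3$ and use $2\,3\,2^{c_1}=3^{c_1}\,2\,3$ to obtain
\[
(1^a3^{c_1})\,2\,(3M_2)\,2^{c_2}\,M_3\,2^{c_3}.
\]
The first block is large. So (ii) applies if $c_2\geq2$, and (i) applies if $c_2=1$.
\end{proof}

\begin{lemma}\label{lem:tail}
Every word $W=u\,v\,1^a\,2^c\,3^b$ is settled.
\end{lemma}

\begin{proof}
If one of $a,b,c$ is zero, then $W$ is equivalent to a word of form (N0). The same holds if $a=b=c=1$, because $v\,\delta=\delta\,u'$ for some $u'$. So assume that $a,b,c\geq1$ and that one of them is at least $2$.

Apply Lemma~\ref{lem:three} to $u$ and $v$ with $i=2$. If a core is trivial, Lemma~\ref{lem:two} applies. Otherwise, let $p$ be the sum of the four outer exponents, and let $j=j(\bar u)+j(\bar v)$. Since $2$ commutes with $1221$ and $3223$, we have $u\,v\to1221\,2^{p+j}\,3223$.

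Suppose that $p+j\geq2$. Then $u\,v$ reduces to $D_{12}\,3223=1221\,D_{23}$, and there are three cases.
\begin{itemize}
\item If $a\geq2$, use $D_{12}\,3223\to D_{12}\,232\to D_{12}\,32$ to reach (E1).
\item If $b\geq2$, use $1221\,D_{23}\to212\,D_{23}\to21\,D_{23}$ to reach $21\,D_{23}\,12\,33$. This is a rotation of the flip of (E1).
\item If $c\geq2$, use $1221\,D_{23}\to1221\,22\,3\,22=D_{12}\,3\,22\to22\,1\,22\,3\,22$ to reach (E3).
\end{itemize}

Suppose that $p+j\leq1$. Then $\bar u=1^{a_1}2^{d}1^{a_2}$ and $\bar v=3^{b_1}2^{d'}3^{b_2}$, with $d,d'\geq2$. There are three places where odd syllables meet: $3^b$ meets $1^{a_1}$, $1^{a_2}$ meets $3^{b_1}$, and $3^{b_2}$ meets $1^a$. If $p=0$, each of these gives a block, and Lemma~\ref{lem:blocks}(a) applies. If $p=1$, a single $2$ separates one of the three pairs. Up to rotation and flip, $W$ then has the form in Lemma~\ref{lem:blocks}(b), with $c_1,c_2,c_3$ equal to $d,d',c$ in some order.
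\end{proof}

\begin{proposition}\label{prop:positive}
Every word $W$ in $1,2,3$ is settled.
\end{proposition}

\begin{proof}
Write $W\sim u_1v_1\cdots u_rv_r$ with $r$ minimal. If $r=1$, this is form (N0), so assume that $r\geq2$. Then each of the $2r$ factors contains an odd letter. Call a factor \emph{thick} if a $2$ occurs between its first and last odd letters, and \emph{thin} otherwise. The odd letters of two cyclically adjacent thin factors are separated by a $2$, since otherwise we could commute them and decrease $r$.

A \emph{junction} is the pair formed by the last odd letter of a factor and the first odd letter of the next. There are $2r$ junctions, arranged cyclically. Two neighboring junctions are separated by a $2$ if the factor between them is thick. By the previous paragraph, two junctions with at least two factors between them are always separated by a $2$. If we can choose four junctions that are separated by $2$'s all the way around, then $W$ is reducible by Lemma~\ref{lem:demazure}. Such a choice exists in the following cases.
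\begin{itemize}
\item $r\geq4$. Take four of the junctions between $u_i$ and $v_i$.
\item $r=3$, and some $u_i$ and some $v_k$ are thick. If these factors are opposite, take the junctions at their four ends. If they are adjacent, take the three junctions at their ends, together with the one opposite their common junction.
\item $r=2$, and all factors are thick. Take all four junctions.
\end{itemize}

If $r=3$ and we are not in the second case, then after a flip all the $v_i$ are thin. Thus $W\sim3^{b_1}u_1'\,3^{b_2}u_2'\,3^{b_3}u_3'$. Here $u_i'$ contains $121$ if $u_i$ is thick, and it contains $212$ if $u_i$ is thin. By Lemma~\ref{lem:demazure}, $W\to(3\,121)^3$, which is equivalent to (E4).

It remains to treat $r=2$ with a thin factor. After a flip, we have $W\sim u\,v\,u'\,3^b$ with $b\geq1$. If $v$ is thin, Lemma~\ref{lem:two} applies, so assume that $v$ contains $323$. Let $u_0$ be $u$ without its initial $1$'s, and let $u_0'$ be $u'$ without its final $1$'s.

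Suppose that both $u_0$ and $u_0'$ contain $121$. Then $W$ contains the cyclic subword $2121\,323\,1212\,3$, which is a rotation of $212321\;213231$. So $W$ is reducible by Lemma~\ref{lem:demazure}. Otherwise, after a reversal, $u_0'=2^*1^a2^c$. Absorb its initial $2$'s into $v$, and move the final $1$'s of $u'$ across $3^b$ into $u$. Now Lemma~\ref{lem:tail} applies.
\end{proof}

\subsection{Words in all four letters}

\begin{proposition}\label{prop:II}
Every word $W=u\,v\,0^b$ with $b\geq1$ is settled.
\end{proposition}

\begin{proof}
If $b=1$, then $W$ is not sharp by Lemma~\ref{lem:vanish}, so let $b\geq2$. Apply Lemma~\ref{lem:three} to $u$ and $v$ with $i=2$. When both cores are nontrivial, define $p$ and $j$ as in Lemma~\ref{lem:tail}. If $p+j\geq2$, then $W$ reduces to (E5).

We claim that $W$ is not sharp in all other cases. We may raise $b$ to an even number. By Proposition~\ref{prop:sharp} and Lemma~\ref{lem:length}, it suffices to enlarge $u$ and $v$ so that the permutation of $u\,v$ is a $4$-cycle and $\mu(u\,v)\leq4$.

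\emph{Case 1: a core is trivial.} Say $u=2^*1^a2^*$; the other case is symmetric. Raise $a$ to an odd number at least $3$, and enlarge $v$ to $D_{23}\,v\,v'$ with $v'$ chosen to give a $4$-cycle. Rotations and cube moves turn $u\,v$ into $11\,D_{23}$. This has length $8$, so $\mu\leq4$.

\emph{Case 2: $p=0$ and $j\leq1$.} Both cores are short, and by symmetry we may assume that $j(\bar v)=0$. Thus $v$ has the form $3^*\,2^*\,3$ or $3\,2^*\,3^*$. By \eqref{eq:insert}, enlarge $u$ to $1^*\,2\,1^*$. Raise all starred exponents to at least $2$, making the first one in $u$ odd and the others even. This gives a $4$-cycle. Cube moves then produce a word of length $10$ with two cycles, so $\mu\leq4$.

\emph{Case 3: $p=1$ and $j=0$.} The word $u\,v$ consists of single letters $1$, $2$, $3$ and four other syllables. Raise the exponents of those four to be even. This gives a $4$-cycle. Cube moves then produce a word of length $11$ with one cycle, so $\mu\leq4$.
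\end{proof}

\begin{proposition}\label{prop:III}
Every word $W$ of form \textup{(III)} is settled.
\end{proposition}

\begin{proof}
If $e_2,e_4,e_6,e_8$ are all at least $2$, or if $e_1,e_3,e_5,e_7$ are, then $W$ pinches to (E6), up to rotation and shift. Otherwise, two exponents at cyclic distance $1$ or $3$ are equal to $1$. After a rotation and a shift, we have $e_2=1$ and either $e_1=1$ or $e_5=1$. Applying $3\,0^c\,1=1\,2^c\,3$ twice shows that $W$ is conjugate in $\Br_4$ to
\[
2^{e_1}\,3\,2^{e_3}\;3^{e_4-1}\,1\;2^{e_5}\;1^{e_6-1}\,3\;2^{e_7}\;3^{e_8-1}\,1 .
\]
If $e_1=1$, use $2\,3\,2^{e_3}=3^{e_3}\,2\,3$ to obtain the flip of a word of form (N3), up to equivalence. If $e_5=1$, then \eqref{eq:ids} gives
\[
1\,2\,1^{e_6-1}\,3\,2^{e_7}\,3^{e_8-1}\,1=2^{e_6-1}\,3^{e_7}\;121\;3^{e_8},
\]
so the word is equivalent to one of form (N0). In both cases $W$ is not sharp.
\end{proof}

\subsection{Proofs of the main results}

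\begin{proof}[Proof of Theorem~\ref{thm:words}]
Quasipositive braids are sharp, so (1) implies (2). By Lemma~\ref{lem:admissible} and Propositions~\ref{prop:positive}, \ref{prop:II} and \ref{prop:III}, every admissible word is settled, so (2) implies (3). Undoing a pinch multiplies a braid by a conjugate of a generator, so (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (2) implies (1), and (1) implies (3) by \cite{Cha10} and \eqref{eq:SB}. Assume (3). The smooth type of $\La$ is the closure of a $4$-braid, so Proposition~\ref{prop:normal} gives an admissible word $W$ with $\La$ Legendrian isotopic to $\La(W)$. By \eqref{eq:tb},
\[
|W\Delta^{-2}|-4=|W|-16=\tb(\La)=-\chi_4(\La),
\]
so $W$ is sharp. By Theorem~\ref{thm:words}, we have $W\to W'$ with $W'=\Delta^2$. Lemma~\ref{lem:moves} then gives a decomposable orientable cobordism from $\La(W')$ to $\La$.

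The link $\La(W')$ is smoothly the $4$-component unlink and has $\tb=-4$, so each component has $\tb=-1$. Separating the components by convex spheres and applying the classification of Legendrian unknots \cite{EF09} shows that it is the standard Legendrian unlink. Filling it with four disks completes the construction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
The equivalence of (1) and (3), as well as the final assertion, follows from Theorem~\ref{thm:main}. That (1) implies (2) is due to Hayden and Sabloff \cite{HS15}.

Assume (2). The HOMFLY bound is also an upper bound for $|\beta|-n$ over all braids $\beta\in\Br_n$ with closure $K$ \cite{Mor86,FW87}. Taking $\beta$ quasipositive gives $\overline{\tb}(K)\geq-\chi_4(K)$, and (3) follows from \eqref{eq:SB}.

If (3) holds, the proof of Theorem~\ref{thm:main} gives a sharp admissible word $W$ such that $W\Delta^{-2}$ has closure $K$. This braid is quasipositive by Theorem~\ref{thm:words}, which proves (4). Conversely, given (4), Lemma~\ref{lem:admissible} provides a Legendrian representative $\La(W)$ of $K$ with $\tb=|W\Delta^{-2}|-4=-\chi_4(K)$, which proves (3).
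\end{proof}

\begin{thebibliography}{CGGLSS}

\bibitem[BO01]{BO01}
M.~Boileau and S.~Orevkov, \emph{Quasi-positivit\'e d'une courbe analytique dans une boule pseudo-convexe}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{332} (2001), 825--830.

\bibitem[BST15]{BST15}
F.~Bourgeois, J.~Sabloff, and L.~Traynor, \emph{Lagrangian cobordisms via generating families: construction and geography}, Algebr. Geom. Topol. \textbf{15} (2015), 2439--2477.

\bibitem[CGGLSS]{CGGLSS}
R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen, and J.~Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. \textbf{38} (2025), 369--479.

\bibitem[CZ22]{CZ22}
R.~Casals and E.~Zaslow, \emph{Legendrian weaves: $N$-graph calculus, flag moduli and applications}, Geom. Topol. \textbf{26} (2022), 3589--3745.

\bibitem[Cha10]{Cha10}
B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. \textbf{10} (2010), 63--85.

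\bibitem[Dyn19]{Dyn19}
I.~Dynnikov, \emph{Transverse-Legendrian links}, arXiv:1911.11806.

\bibitem[DP13]{DP13}
I.~Dynnikov and M.~Prasolov, \emph{Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions}, Trans. Moscow Math. Soc. (2013), 97--144.

\bibitem[DP17]{DP17}
I.~Dynnikov and M.~Prasolov, \emph{Rectangular diagrams of surfaces: representability}, Sb. Math. \textbf{208} (2017), 791--841.

\bibitem[EHK16]{EHK16}
T.~Ekholm, K.~Honda, and T.~K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. \textbf{18} (2016), 2627--2689.

\bibitem[EF09]{EF09}
Y.~Eliashberg and M.~Fraser, \emph{Topologically trivial Legendrian knots}, J. Symplectic Geom. \textbf{7} (2009), 77--127.

\bibitem[FW87]{FW87}
J.~Franks and R.~F. Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. \textbf{303} (1987), 97--108.

\bibitem[GH22]{GH22}
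E.~Gorsky and M.~Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov-Rozansky homology}, Geom. Topol. \textbf{26} (2022), 587--678; arXiv:1712.03938.

\bibitem[GHMN19]{GHMN19}
E.~Gorsky, M.~Hogancamp, A.~Mellit, and K.~Nakagane, \emph{Serre duality for Khovanov-Rozansky homology}, Selecta Math. \textbf{25} (2019), no.~79.

\bibitem[HS15]{HS15}
K.~Hayden and J.~Sabloff, \emph{Positive knots and Lagrangian fillability}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1813--1821.

\bibitem[HM25]{HM25}
J.~Hughes and J.~Ma, \emph{Exact Lagrangian fillability of 3-braid closures}, arXiv:2507.16747.

\bibitem[Kho07]{Kho07}
M.~Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. \textbf{18} (2007), 869--885.

\bibitem[KR08]{KR08}
M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology II}, Geom. Topol. \textbf{12} (2008), 1387--1425.

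\bibitem[Lew14]{Lew14}
L.~Lewark, \emph{Rasmussen's spectral sequences and the $\mathfrak{sl}_N$-concordance invariants}, Adv. Math. \textbf{260} (2014), 59--83; arXiv:1310.3100.

\bibitem[LS19]{LS19}
E.~Lipman and J.~Sabloff, \emph{Lagrangian fillings of Legendrian 4-plat knots}, Geom. Dedicata \textbf{198} (2019), 35--55.

\bibitem[Liv04]{Liv04}
C.~Livingston, \emph{Computations of the Ozsv\'ath-Szab\'o knot concordance invariant}, Geom. Topol. \textbf{8} (2004), 735--742.

\bibitem[Mor86]{Mor86}
H.~R. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 107--109.

\bibitem[Ore04]{Ore04}
S.~Orevkov, \emph{Quasipositivity problem for 3-braids}, Turkish J. Math. \textbf{28} (2004), 89--93.

\bibitem[Ore15]{Ore15}
S.~Orevkov, \emph{Algorithmic recognition of quasipositive 4-braids of algebraic length three}, Groups Complex. Cryptol. \textbf{7} (2015), 157--173.

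\bibitem[Ras15]{Ras15}
J.~Rasmussen, \emph{Some differentials on Khovanov-Rozansky homology}, Geom. Topol. \textbf{19} (2015), 3031--3104.

\bibitem[Rud93]{Rud93}
L.~Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. \textbf{29} (1993), 51--59.

\bibitem[Tag19]{Tag19}
K.~Tagami, \emph{On the Lagrangian fillability of almost positive links}, J. Korean Math. Soc. \textbf{56} (2019), 789--804.

\bibitem[Tri21]{Tri21}
M.-T.~Q. Trinh, \emph{From the Hecke category to the unipotent locus}, arXiv:2106.07444.

\end{thebibliography}

\end{document}
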